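\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\d{{\rm d}}
\def\QED{{\bf Q.E.D.}\par\vskip 5pt}

\begin{document}
\baselineskip 15pt plus 1pt minus 1pt

\begin{center}
\begin{Large}
\textbf{A short proof of the spectral curve theorem\\[3pt] for the Cauchy two-matrix model}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}{\bf Abstract}\end{center}
Bertola, Gekhtman and Szmigielski showed that the shifted resolvents of the equilibrium measures of the Cauchy two-matrix model solve a cubic equation with explicit coefficients, and that the measures live on finitely many intervals. We give a short, self-contained proof. The potentials are frozen at one point while the resolvents are allowed to vary; a single application of Liouville's theorem then produces the cubic together with both of its coefficients. The only input is the quadratic equation of the one-matrix model. No regularity of the measures is assumed or quoted.

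\tableofcontents

\section{Introduction}

The large $N$ behaviour of a matrix model is encoded in its spectral curve. For one Hermitean matrix this is a quadratic equation for the resolvent of the equilibrium measure \cite{DKM}. The Cauchy two-matrix model of Bertola, Gekhtman and Szmigielski \cite{BGS} couples two positive matrices through the factor $\det(M_1+M_2)^{-N}$ and has two equilibrium measures. Theorem 5.1 of \cite{BGS} asserts that
\begin{itemize}
\item two suitably shifted resolvents solve the same equation $\xi^3-R(z)\xi-D(z)=0$;
\item $R$ and $D$ are explicit integrals of divided differences of the derivatives of the potentials;
\item each measure is supported on finitely many bounded intervals.
\end{itemize}
This curve underlies the steepest descent analysis of the model \cite{BGS2}.

The proof in \cite{BGS} takes the regularity of the measures for granted. It shows first, by comparing boundary values, that $R$ and $D$ have no jumps. It then computes $R$ from two quadratic identities involving iterated Cauchy transforms. Finally it expands $D$ and reduces it by repeated substitutions to a cubic remainder, which is shown to vanish. Balogh and Bertola \cite{BB} justified the comparison of boundary values, for chains of any length, by appealing to the regularity theorem of \cite{DKM}.

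A second route goes through loop equations. For polynomial potentials the same cubic governs the $A_2$ quiver model \cite{DV}, and the formul\ae\ for its coefficients were derived at a formal level from a family of quadratic and cubic Ward identities in \cite{NSW}; see \cite{CKR} for other quivers and \cite{BPF} for the Cauchy model itself. Mart\'inez-Finkelshtein and Silva \cite{MFS} used variations of the energy to obtain a cubic rigorously for vector critical measures in polynomial fields, with an explicit formula for $R$.

The proof given here rests on one observation. The cubic is a product of three factors, each made of potentials and resolvents. If we {\em evaluate the potentials at a fixed point $z$ and the resolvents at a second point $\zeta$}, the product is holomorphic in $\zeta$ off the supports and has a limit at infinity. Its singular part on each support can be read off from two adjacent factors. Liouville's theorem therefore determines it, and putting $\zeta=z$ gives the first two items of the list at once, with $R$ and $D$ in their final form. This removes the regularity theory, the comparison of boundary values, the cubic loop equations and the separate computations of $R$ and $D$. The third item follows from the same quadratic equation, so the discriminant of the cubic is not needed either.

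The paper is organized as follows. In Sect.~\ref{secpot} we set up the potential problem and derive the quadratic equation. In Sect.~\ref{seccurve} we state and prove the theorem. App.~\ref{app} shows that the equilibrium measures exist and stay away from $0$ and $\infty$. These facts are used in \cite{BGS} with a reference to other work; we prove them so that nothing beyond textbook analysis has to be quoted.

\begin{remark}\rm
Lemma \ref{quad} and its proof by a shift of the variable are standard for a single measure (see e.g.\ \cite{Joh,MFR}), and formula \eqref{density} for the density is that of \cite{DKM}. Viewing each measure as a scalar equilibrium measure in the field of the other is taken from \cite{BB}. Grouping two adjacent factors is the algebraic form of the exchange of sheets used in \cite{BGS,BB}. The step that we have not found in the literature is the freezing of the potentials, which leads to the identity \eqref{frozen}.
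\end{remark}

\section{The potential problem}
\label{secpot}

\subsection{Equilibrium measures}

Let $I_1:=(0,\infty)$ and $I_2:=(-\infty,0)$. The hypotheses are those of \cite[Assumption 5.1]{BGS}.

\begin{assumption}
\label{ass}
For $j=1,2$ the potential $V_j$ is real analytic on $I_j$, and
\begin{itemize}
\item $V_j(x)/\ln|x|\to+\infty$ as $|x|\to\infty$ in $I_j$;
\item $V_j'$ extends meromorphically, with finitely many poles, to a strip $\Omega$ around $\R$;
\item $V_j(x)>C_j\big|\ln|x|\big|$ on $I_j$, for some constant $C_j>0$.
\end{itemize}
\end{assumption}

Fix $T>0$ and write $v_j:=V_j/T$. A pair of probability measures $\rho_j$ on $I_j$ is {\bf admissible} if $\int v_j\,\d\rho_j<\infty$ for $j=1,2$. Its action is
\begin{equation}
\label{action}
S[\rho_1,\rho_2]:=\sum_{j=1}^2\left(\int v_j\,\d\rho_j-\iint\ln|x-x'|\,\d\rho_j(x)\d\rho_j(x')\right)+\iint\ln|x-y|\,\d\rho_1(x)\d\rho_2(y).
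\end{equation}
By Assumption \ref{ass}, $\ln|x|$ is integrable with respect to both measures. Hence the last integral is finite and $S$ takes values in $(-\infty,+\infty]$.

\begin{proposition}
\label{exist}
The action attains a finite minimum over admissible pairs. For every minimizer, the support $\Sigma_j$ of $\rho_j$ in $\R$ is a compact subset of $I_j$.
\end{proposition}

The proof is in App.~\ref{app}. From now on $(\rho_1,\rho_2)$ is a minimizer, and we call $\rho_1,\rho_2$ the {\bf equilibrium measures}. With $\rho_2$ held fixed, the action of any competitor $\rho$ for $\rho_1$ is, up to an additive constant,
\begin{equation}
\label{scalar}
\int Q\,\d\rho-\iint\ln|x-x'|\,\d\rho(x)\d\rho(x'),\qquad Q(x):=v_1(x)+\int\ln|x-y|\,\d\rho_2(y).
\end{equation}
The same holds with the indices interchanged.

\subsection{Resolvents and the quadratic equation}

The {\bf resolvents} and the {\bf effective forces} are
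\begin{equation}
W_j(z):=\int\frac{\d\rho_j(x)}{z-x},\qquad \varphi_1:=v_1'+W_2,\qquad \varphi_2:=v_2'+W_1 .
\end{equation}
The function $\varphi_j$ is holomorphic near $I_j$ and real on $I_j$. For $f$ holomorphic on an open set containing $\Sigma_j$ put
\begin{equation}
\nabla_jf(z):=\int\frac{f(z)-f(x)}{z-x}\,\d\rho_j(x).
\end{equation}
The divided difference is holomorphic in both variables, so $\nabla_jf$ is holomorphic wherever $f$ is, including on $\Sigma_j$. Off $\Sigma_j$ we have
\begin{equation}
\label{split}
f(z)W_j(z)=\nabla_jf(z)+\int\frac{f(x)\,\d\rho_j(x)}{z-x}.
\end{equation}

\begin{lemma}
\label{quad}
For $j=1,2$ we have $\ \varphi_jW_j-W_j^2=\nabla_j\varphi_j$. In particular the left hand side extends holomorphically across $\Sigma_j$.
\end{lemma}
{\bf Proof.} By symmetry take $j=1$. Let $z\in\R\setminus\Sigma_1$ and $h(x):=1/(z-x)$, so that $h(x)-h(x')=(x-x')h(x)h(x')$. For small real $t$ the image of $\rho_1$ under $x\mapsto x+th(x)$ has compact support in $I_1$. Replacing $\rho_1$ by this image changes \eqref{scalar} by
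\[
\int\big(Q(x+th(x))-Q(x)\big)\,\d\rho_1(x)-\iint\ln\big(1+th(x)h(x')\big)\,\d\rho_1(x)\d\rho_1(x').
\]
This is a smooth function of $t$ with a minimum at $t=0$. Since $Q'=\varphi_1$, the vanishing of its derivative reads
\begin{equation}
\label{loop}
\int\frac{\varphi_1(x)\,\d\rho_1(x)}{z-x}=W_1(z)^2 .
\end{equation}
By analytic continuation this holds on all of $\C\setminus\Sigma_1$. Now use \eqref{split} with $f=\varphi_1$. \QED

\section{The cubic spectral curve}
\label{seccurve}

Following \cite{BGS}, set
\begin{equation}
U_1:=\frac{2v_1'+v_2'}{3},\qquad U_0:=\frac{v_2'-v_1'}{3},\qquad U_2:=-\frac{v_1'+2v_2'}{3},
\end{equation}
and define the {\bf shifted resolvents}
\begin{equation}
Y_1:=U_1-W_1,\qquad Y_0:=U_0+W_1-W_2,\qquad Y_2:=U_2+W_2 .
\end{equation}
We also need $R_j:=\nabla_jv_j'$ and the two operators\footnote{In the displayed definition of $\nabla_{21}$ in the arXiv version of \cite{BGS}, $f(x)$ is a misprint for $f(y)$; the proof there uses $f(y)$. The inner integrals of the double integrals in \cite{BGS} are written here as $W_2(x)$ and $W_1(y)$.}
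\begin{equation}
\nabla_{12}f(z):=\int\frac{f(z)-f(x)}{z-x}\,W_2(x)\,\d\rho_1(x),\qquad
\nabla_{21}f(z):=\int\frac{f(z)-f(y)}{z-y}\,W_1(y)\,\d\rho_2(y).
\end{equation}

\begin{theorem}[Thm.~5.1 in \cite{BGS}]
\label{main}
Let Assumption \ref{ass} hold. For all $\xi\in\C$ and all $z\in\Omega\setminus(\Sigma_1\cup\Sigma_2)$ other than the poles of $v_1',v_2'$,
\begin{equation}
\label{curve}
\big(\xi-Y_1(z)\big)\big(\xi-Y_0(z)\big)\big(\xi-Y_2(z)\big)=\xi^3-R(z)\xi-D(z),
\end{equation}
where
\begin{align}
R&=\frac{(v_1')^2+v_1'v_2'+(v_2')^2}{3}-R_1-R_2,\label{R}\\
D&=U_0U_1U_2+U_2R_1+U_1R_2+\nabla_{12}v_1'-\nabla_{21}v_2' .\label{D}
\end{align}
Thus $Y_0,Y_1,Y_2$ solve the same {\bf cubic} equation, whose coefficients are holomorphic in $\Omega$ except at the poles of $v_1',v_2'$. Moreover, each $\rho_j$ has a continuous density, and $\Sigma_j$ is a {\bf finite union of disjoint compact intervals}.
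\end{theorem}

{\bf Proof.} {\em The cubic and its coefficients.} Fix $z$ and $\xi$. The three {\em numbers}
\[
a:=\xi-U_1(z),\qquad b:=\xi-U_0(z),\qquad c:=\xi-U_2(z)
\]
satisfy $b-a=v_1'(z)$ and $c-b=v_2'(z)$. Consider the function of a new variable $\zeta$
\begin{equation}
F(\zeta):=\big(a+W_1(\zeta)\big)\big(b-W_1(\zeta)+W_2(\zeta)\big)\big(c-W_2(\zeta)\big).
\end{equation}
It is holomorphic in $\C\setminus(\Sigma_1\cup\Sigma_2)$, it tends to $abc$ at infinity, and $F(z)$ is the left hand side of \eqref{curve}.

Write $\sim_j$ for equality up to a function of $\zeta$ that is holomorphic near $\Sigma_j$. Multiplying two adjacent factors of $F$ and applying Lemma \ref{quad}, we get
\begin{align*}
(a+W_1)(b-W_1+W_2)&\ \sim_1\ (b-a+W_2)W_1-W_1^2\ \sim_1\ \big(v_1'(z)-v_1'(\zeta)\big)W_1,\\
(b-W_1+W_2)(c-W_2)&\ \sim_2\ (c-b+W_1)W_2-W_2^2\ \sim_2\ \big(v_2'(z)-v_2'(\zeta)\big)W_2 .
\end{align*}
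In each line the remaining factor of $F$ is holomorphic near the support in question. Hence $F\sim_jf_jW_j$, where
\[
f_1(\zeta):=\big(v_1'(z)-v_1'(\zeta)\big)\big(c-W_2(\zeta)\big),\qquad
f_2(\zeta):=\big(v_2'(z)-v_2'(\zeta)\big)\big(a+W_1(\zeta)\big).
\]
By \eqref{split}, $f_jW_j$ differs from the Cauchy transform of $f_j\,\d\rho_j$ by a function holomorphic near $\Sigma_j$. Subtracting both Cauchy transforms from $F$ therefore leaves an entire function with limit $abc$ at infinity. By Liouville's theorem
\begin{equation}
\label{frozen}
F(\zeta)=abc+\int\frac{f_1(x)\,\d\rho_1(x)}{\zeta-x}+\int\frac{f_2(y)\,\d\rho_2(y)}{\zeta-y}.
\end{equation}
At $\zeta=z$ this says
\[
F(z)=abc+\big(cR_1(z)-\nabla_{12}v_1'(z)\big)+\big(aR_2(z)+\nabla_{21}v_2'(z)\big).
\]
Since $abc=\xi^3-\frac13\big((v_1')^2+v_1'v_2'+(v_2')^2\big)\xi-U_0U_1U_2$, we have obtained \eqref{curve}, \eqref{R} and \eqref{D}. The holomorphy of $R$ and $D$ is visible from these formul\ae.

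\medskip
{\em The supports.} Completing the square in Lemma \ref{quad} gives
\[
(\varphi_j-2W_j)^2=\Delta_j,\qquad \Delta_j:=\varphi_j^2-4\nabla_j\varphi_j ,
\]
and $\Delta_j$ is holomorphic near $I_j$ and real on $I_j$. Every complex number $g$ satisfies $2(\operatorname{Im}g)^2=|g^2|-\operatorname{Re}g^2$. Apply this to $g=(\varphi_j-2W_j)(x+i\epsilon)$ and let $\epsilon\downarrow0$. Since $\operatorname{Im}\varphi_j(x+i\epsilon)\to0$ and $\operatorname{Im}W_j(x+i\epsilon)\le0$, we find
\[
-2\operatorname{Im}W_j(x+i\epsilon)\longrightarrow\sqrt{\max(-\Delta_j(x),0)}
\]
uniformly on compact subsets of $I_j$. But $-\frac1\pi\operatorname{Im}W_j(x+i\epsilon)\,\d x$ is the Poisson integral of $\rho_j$ and converges weakly to $\rho_j$. Therefore
\begin{equation}
\label{density}
\d\rho_j(x)=\frac1{2\pi}\sqrt{\max(-\Delta_j(x),0)}\;\d x\qquad\text{on }I_j .
\end{equation}
So $\Sigma_j$ is the closure of the open set $\{x\in I_j:\Delta_j(x)<0\}$, and in particular $\Delta_j\not\equiv0$. The endpoints of the components of this set are zeroes of the analytic function $\Delta_j$ in the compact set $\Sigma_j\subset I_j$. There are only finitely many such zeroes, which completes the proof. \QED

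\begin{remark}\rm
Apart from the compactness of the supports, minimality entered only through \eqref{loop} and its analogue for $\rho_2$. The theorem therefore holds for every pair of probability measures with compact supports in $I_1,I_2$ that satisfies these two stationarity conditions.
\end{remark}

\appendix
\section{Existence and confinement of the equilibrium measures}
\label{app}

We prove Prop.~\ref{exist} by the usual arguments of weighted potential theory \cite{ST}. The corresponding statements in \cite{BB,BGS2} require a sufficiently strong logarithmic barrier at the origin, whereas Assumption \ref{ass} allows any $C_j>0$; identity \eqref{lsc} below takes care of this. We use the following consequence of the assumption: for each constant $\kappa$, the function $v_j(x)-\kappa\ln(1+|x|)$ is bounded below on $I_j$ and tends to $+\infty$ at both ends of $I_j$.

\subsection{Existence}

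For an admissible pair let $L_j(\tau):=\int{\rm e}^{-\tau|x|}\d\rho_j(x)$. Frullani's formula $\ln u=\int_0^\infty({\rm e}^{-\tau}-{\rm e}^{-\tau u})\,\d\tau/\tau$ gives
\[
\iint\ln(|x|+|y|)\,\d\rho_i(x)\d\rho_j(y)=\int_0^\infty\big({\rm e}^{-\tau}-L_iL_j\big)\frac{\d\tau}{\tau},\qquad i,j\in\{1,2\}.
\]
Fubini's theorem applies because Frullani's integrand has constant sign for each $u$, and $\ln(|x|+|y|)$ is integrable. Since $|x-y|=|x|+|y|$ on $I_1\times I_2$, it follows that
\begin{equation}
\label{lsc}
S=\sum_{j=1}^2\iint k_j\,\d\rho_j\d\rho_j+\frac12\int_0^\infty(L_1-L_2)^2\,\frac{\d\tau}{\tau},
\end{equation}
where
\[
k_j(x,x'):=\frac{v_j(x)+v_j(x')}2+\frac12\ln(|x|+|x'|)-\ln|x-x'| .
\]
The kernel $k_j$ is lower semicontinuous. From $|x-x'|\le|x|+|x'|\le(1+|x|)(1+|x'|)$ we get $k_j\ge\frac14\big(v_j(x)+v_j(x')\big)-M$ for some constant $M$.

The action is finite for the uniform measures on $[1,2]$ and $[-2,-1]$. Hence its infimum is finite, and the integrals $\int v_j\,\d\rho_j$ are bounded along a minimizing sequence. As $v_j$ is positive and has compact sublevel sets in $I_j$, Prokhorov's theorem yields a subsequence converging weakly to an admissible pair. The double integrals in \eqref{lsc} are lower semicontinuous under weak convergence, and so is the last term, by Fatou's lemma. The limit is thus a minimizer.

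\subsection{Confinement}

Let $(\rho_1,\rho_2)$ be any minimizer; by symmetry it suffices to treat $\rho_1$. The function $Q$ in \eqref{scalar} satisfies $Q\ge v_1+\int\ln|y|\,\d\rho_2(y)$. Hence $q(x):=Q(x)-2\ln(1+x)$ is bounded below and tends to $+\infty$ at both ends of $I_1$. The functional \eqref{scalar} equals $\frac12\iint K\,\d\rho\,\d\rho$, with
\[
K(x,x'):=Q(x)+Q(x')-2\ln|x-x'|\ \ge\ q(x)+q(x').
\]
Since the minimum is finite, $u(x):=\int K(x,x')\,\d\rho_1(x')$ is $\rho_1$-integrable.

Let $g$ be a bounded real Borel function with $\int g\,\d\rho_1=0$. Then $(1+tg)\rho_1$ is a competitor for small real $t$, and the term linear in $t$ gives $\int gu\,\d\rho_1=0$. So $u$ equals a finite constant $\rho_1$-almost everywhere. Since $u\ge q+\inf q$, the measure $\rho_1$ is carried by a sublevel set of $q$, and such a set lies in a compact subset of $I_1$. \QED

\end{document}
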